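# Metric Dimension and Geodetic Set Are Hard to Approximate on Planar Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A set $S$ of vertices of a graph is *resolving* if every vertex is determined by its distances to the vertices of $S$. It is *geodetic* if every vertex lies on a shortest path with both ends in $S$. Metric Dimension and Geodetic Set ask for smallest such sets. Díaz, Pottonen, Serna, and van Leeuwen asked in 2012 whether Metric Dimension has a constant-factor approximation on planar graphs.

We show that neither problem has one unless $\mathsf P=\mathsf{NP}$, even on induced subgraphs of the square grid. Under randomized reductions, we prove on the same graphs that

- Metric Dimension is NP-hard to approximate within $c\log n$ for some $c>0$, which matches the greedy algorithm for general graphs up to the constant, and
- Geodetic Set is quasi-NP-hard to approximate within $2^{(\log n)^{1-\varepsilon}}$ for every $\varepsilon\in(0,1)$.

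To our knowledge, the previous lower bound for Geodetic Set was logarithmic even on general graphs. One technique gives all these results: we place a covering instance on an arrangement of lines, and then encode the arrangement in the metric of a planar graph. In contrast, both problems have constant-factor approximations on graphs of bounded treewidth.

## 1 Introduction

This article concerns two covering problems whose constraints come from the shortest-path metric of a graph. The first models the placement of landmarks for locating an object in a network. The second models the placement of terminals whose shortest routes visit the whole network.

> **Metric Dimension**
> **Input:** A connected graph $G$ on $n$ vertices.
> **Task:** Find a smallest $S\subseteq V(G)$ such that any two distinct vertices have different distances to some vertex of $S$.

> **Geodetic Set**
> **Input:** A connected graph $G$ on $n$ vertices.
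> **Task:** Find a smallest $S\subseteq V(G)$ such that every vertex lies on a shortest path with both ends in $S$.

The first problem is due to Slater [31] and Harary and Melter [21], and the second to Harary, Loukakis, and Tsouros [20].

Much work has gone into finding structural restrictions that make them tractable, and for exact algorithms the findings are mostly negative. Both problems are NP-hard at constant pathwidth [26, 32]. Both are fixed-parameter tractable in the vertex cover number $\mathsf{vc}$, but Foucaud et al. [16] showed that the optimal dependence is $2^{\Theta(\mathsf{vc}^2)}$ under the Exponential Time Hypothesis. We ask whether structure helps with approximation. For treewidth, a short argument shows that it does.

**Theorem 1.** *Given a tree decomposition of width $w$, one can approximate Metric Dimension within $2(w+1)$ and Geodetic Set within $w+1$ in polynomial time.*

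The central case is that of planar graphs, where covering problems such as Dominating Set have approximation schemes [3]. When Díaz et al. [13] proved Metric Dimension NP-hard on planar graphs, they asked for an approximation scheme, or at least a constant-factor approximation. Our main theorem rules out both. A *grid graph* is a finite connected induced subgraph of the square lattice. Grid graphs are planar, bipartite unit disk graphs of maximum degree at most four.

**Theorem 2.** *The following hold for polynomial-time algorithms on $n$-vertex grid graphs.*

1. *Neither Metric Dimension nor Geodetic Set can be approximated within any constant factor, unless $\mathsf P=\mathsf{NP}$.*
2. *There is $c>0$ such that Metric Dimension cannot be approximated within $c\log n$, unless $\mathsf{NP}=\mathsf{ZPP}$.*
3. *For every $\varepsilon\in(0,1)$, Geodetic Set cannot be approximated within $2^{(\log n)^{1-\varepsilon}}$, unless every problem in $\mathsf{NP}$ has a bounded-error randomized algorithm running in quasi-polynomial time.*

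Metric Dimension has an $O(\log n)$-approximation on all graphs [23]. Thus, assuming $\mathsf{NP}\ne\mathsf{ZPP}$, its optimal ratio on planar graphs is $\Theta(\log n)$, and planarity gains at most a constant factor. The same holds for unit disk graphs.

The usual way to make a reduction planar is to replace crossings by gadgets. If every gadget needs its own solution vertices, this additive cost destroys the approximation gap. We instead use a graph whose vertices are essentially the regions of a pseudoline arrangement. Two vertices resolve this whole graph, and two vertices cover it by shortest paths, however many crossings it has. Each constraint then asks for solution vertices in narrow strips between pseudolines.

Two pseudolines cross at most once, so an arbitrary covering instance cannot be drawn in this way directly. We overcome this by lifting the instance to many parallel copies, in which every constraint lies on a line of its own.

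**Related Work.** Logarithmic hardness for Metric Dimension was known on general graphs [5] and subcubic graphs [22]. The problem is polynomial on outerplanar graphs [13], and Benoit [6] recently proved it NP-hard at treewidth two. Chakraborty, Ordyniak, and Siebertz [11] reduce Vertex Cover to Metric Dimension on planar graphs of treewidth three. Applied to cubic graphs, their reduction also excludes an approximation scheme. By Theorem 1, no reduction to a fixed treewidth can exclude all constant factors.

Geodetic Set has an $O(n^{1/3}\log n)$-approximation [9]. Logarithmic hardness was known on graphs of diameter two [9] and on subcubic bipartite graphs [12]. The problem is polynomial on outerplanar graphs [27] and solid grids, and NP-hard on subcubic partial grids [10]. For the related Monitoring Edge-Geodetic Set problem, Bilò, Colli, and Leucci [7] recently derived from Label Cover a hardness factor of the same form as in item 3. We know of no earlier superconstant lower bound on planar graphs for either of our problems.

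Several of our tools have precedents. Kumar, Arya, and Ramesh [25] proved hardness for set systems with intersections of size at most one, and Guruswami and Lee [19] use random blow-ups of hypergraphs in hardness reductions. Density theorems and random choices in grids underlie the $\varepsilon$-net lower bounds of Alon [1] and of Balogh and Solymosi [4]. Wiring diagrams are due to Goodman [18]. It is classical that distance in the region graph of an arrangement counts separating pseudolines [8].

## 2 Preliminaries

We write $[a]=\{1,\dots,a\}$. Logarithms have base two.

**Graph theory.** Graphs are finite, simple, connected, and have at least two vertices. Distance is denoted by $d$. A subgraph is *isometric* if it preserves the distances between its vertices. The graph $G^{(L)}$ arises from $G$ by replacing every edge with a path of length $L$.

**Lemma 3.** *Given a planar graph $G$ of maximum degree at most four, one can compute in polynomial time a polynomially bounded $L$ such that $G^{(L)}$ is a grid graph.*

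*Proof.* In polynomial time, $G$ can be drawn in the lattice with its edges as internally disjoint lattice paths of polynomial length [33, 34]. Let $\ell$ be the largest of these lengths, and scale the drawing by $16\ell$.

On each edge, choose one former unit segment and take the open axis-parallel square of side $8\ell$ centered at its midpoint. These squares are disjoint, and each meets the drawing only in its own segment. Inside a square, the segment has $4\ell-1$ vertex-disjoint unit edges. Each of them can be replaced by a U-shaped detour of height at most $4\ell-1$. We can therefore lengthen an edge by any even number up to $2(4\ell-1)^2\ge16\ell^2$, and so give every edge length exactly $16\ell^2$. Scaling by two makes the resulting subgraph of the lattice induced. ∎

**Metric Dimension and Geodetic Set.** A vertex $s$ *resolves* $u,v$ if $d(s,u)\ne d(s,v)$. The minimum sizes of a resolving set and of a geodetic set are denoted by $\operatorname{md}(G)$ and $\operatorname{gs}(G)$.

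**Observation 4.** *For every $L\ge1$, we have $\operatorname{md}(G)\le2\operatorname{md}(G^{(L)})$ and $\operatorname{gs}(G)\le2\operatorname{gs}(G^{(L)})$.*

*Proof.* In a solution for $G^{(L)}$, replace each subdivision vertex $s$ by the two ends of its edge. The distances from these ends to an original vertex $u$ determine $d(s,u)$, which proves the first inequality. For the second, take a shortest path through $u$ between two solution vertices, and keep the part between its first and last original vertices. Both ends of this part belong to the new set. ∎

**Covering instances.** A *covering instance* $I$ consists of a finite set of *elements*, each declared *left* or *right*, and a nonempty list of *constraints*. We use two kinds.

- In a *hitting instance*, all elements are left, and a constraint is a nonempty set of elements. A set $X$ satisfies the constraint if it meets this set.
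- In a *pair instance*, a constraint is a nonempty family of pairwise disjoint pairs, each consisting of a left and a right element. A set $X$ satisfies the constraint if it contains one of these pairs.

The *scope* of a constraint is the set of elements occurring in it. A *solution* is a set of elements satisfying all constraints, and $\operatorname{opt}(I)\ge1$ is the minimum size of a solution. Any single constraint can be satisfied with at most two elements. We write $|I|$ for the number of elements plus the number of constraints. An instance is *$k$-bounded* if every scope has at most $k$ elements and every element is in the scope of at most $k$ constraints.

We use two standard hardness results. The first is the hardness of Set Cover.

**Proposition 5** ([14, 29]). *There are a constant $c_0>0$ and a polynomial-time algorithm that maps a 3-SAT formula $\psi$ to a hitting instance $I$ and an integer $\kappa\ge1$ as follows. If $\psi$ is satisfiable, then $\operatorname{opt}(I)\le\kappa$. Otherwise, $\operatorname{opt}(I)\ge c_0\kappa\log|I|$.*

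The second is the hardness of Label Cover.

**Proposition 6** ([2, 15, 28]). *There is a constant $\gamma>0$ with the following property. Given a 3-SAT formula $\psi$ and an integer $R\ge1$, one can construct in time $|\psi|^{O(R)}$ a regular bipartite graph $H$ of positive degree $2^{O(R)}$, an alphabet $\Sigma$ of size $2^{O(R)}$, and a nonempty relation $\Pi_{uv}\subseteq\Sigma^2$ for each edge $uv$. If $\psi$ is satisfiable, some labeling $V(H)\to\Sigma$ satisfies all the relations. Otherwise, every labeling satisfies at most a $2^{-\gamma R}$ fraction of them.*

Here $H$ need not be connected. To obtain regularity, take three copies of each clause vertex and five copies of each variable vertex in the clause–variable instance of [15], and then apply parallel repetition.

The next lemma is a version of the reduction to Min-Rep [24] in which the pairs of a constraint are made disjoint.

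**Lemma 7.** *Given $\psi$ and $R$, one can construct in time $|\psi|^{O(R)}$ a $2^{O(R)}$-bounded pair instance $I$ and an integer $\kappa\ge 1$ such that $\operatorname{opt}(I)\le\kappa$ if $\psi$ is satisfiable, and $\operatorname{opt}(I)\ge2^{\gamma R/2}\kappa$ otherwise. For fixed $R$, the same gap is obtained in polynomial time with a $k$-bounded hitting instance, where $k$ depends only on $R$.*

*Proof.* Apply Proposition 6, and put $K=|\Sigma|^2$ and $\kappa=K|V(H)|$. The elements are the triples $(u,a,z)\in V(H)\times\Sigma\times\mathbb Z_K$, declared left or right according to the side of $u$. For each edge $uv$ with $\Pi_{uv}=\{(a_1,b_1),\dots,(a_r,b_r)\}$ and all $z,z'\in\mathbb Z_K$, create the constraint with pairs
$$\{(u,a_i,z+i),\ (v,b_i,z'+i)\},\qquad i\in[r].$$
These pairs are disjoint because $r\le K$. Given a satisfying labeling, all $K$ copies of each chosen label form a solution of size $\kappa$.

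Conversely, let $X$ be a solution. Let $f(u,a)$ be the fraction of values $z$ with $(u,a,z)\in X$, and let $f(u)=\sum_a f(u,a)$. Averaging over $z,z'$ gives $\sum_i f(u,a_i)f(v,b_i)\ge1$ for every edge $uv$. Label each $u$ independently, choosing $a$ with probability $f(u,a)/f(u)$. The edge $uv$ is satisfied with probability at least
$$\frac1{f(u)f(v)}\ \ge\ \Big(\frac{f(u)+f(v)}2\Big)^{-2}.$$
Since $H$ is regular, the average of $(f(u)+f(v))/2$ over the edges is $|X|/\kappa$. By convexity, some labeling satisfies at least a $(\kappa/|X|)^2$ fraction of the edges. This proves the gap.

For the last statement, replace each constraint with $r$ pairs by the $2^r$ sets that choose one element from each pair. A set meets all of them if and only if it contains one of the pairs. ∎

## 3 Metric Dimension: Lower Bounds on Grid Graphs

The goal of this section is the following reduction.

**Theorem 8.** *There is a randomized polynomial-time algorithm that maps a hitting instance $I$ to a grid graph $G$ and an integer $M\ge1$ such that*
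$$\tfrac1{32}M\operatorname{opt}(I)\ \le\ \operatorname{md}(G)\ \le\ 5M\operatorname{opt}(I).$$
*The upper bound always holds, and the lower bound holds with probability at least $1/2$. For every fixed $k$, a deterministic polynomial-time algorithm achieves both bounds on $k$-bounded instances.*

**Corollary 9.** *The statements of Theorem 2 about Metric Dimension hold.*

*Proof.* Suppose that we must distinguish $\operatorname{opt}(I)\le\kappa$ from $\operatorname{opt}(I)\ge g\kappa$. Construct $G$, run a $\rho$-approximation on it, and accept if the output has size at most $5\rho M\kappa$. In the first case we always accept. In the second case we reject, provided that $g>160\rho$ and the lower bound of Theorem 8 holds.

For constant $\rho$, use the hitting instances of Lemma 7 with a sufficiently large constant $R$, together with the deterministic reduction. This gives $\mathsf P=\mathsf{NP}$.

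For $\rho=c\log n$, use Proposition 5. Since $n\le|I|^{O(1)}$, we have $c_0\log|I|>160c\log n$ if $c$ is small enough. This gives $\mathsf{NP}\subseteq\mathsf{coRP}$, and hence $\mathsf{NP}=\mathsf{ZPP}$. ∎

### 3.1 Preliminary Tools

The three tools below apply to both kinds of covering instances. They will be used again in Section 4.

#### 3.1.1 Placing Constraints on Lines

A covering instance is *collinear* if it has the following form.

- Its elements are points of $\mathbb Z^2$. Left elements have negative abscissa, and right elements have positive abscissa.
- Each constraint comes with a line $y=a+bx$, with $a,b\in\mathbb Z$, that contains its scope. Different constraints have different lines.

The line of a constraint may also pass through elements outside its scope.

For the deterministic reduction, we need the multidimensional Szemerédi theorem. Below, $e_1,\dots,e_k$ are the unit vectors.

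**Proposition 10** (Furstenberg and Katznelson [17]). *For all $k$ and $\delta>0$, there is $J$ such that every subset of $[J]^k$ of size at least $\delta J^k$ contains points $u,u+se_1,\dots,u+se_k$ for some $s\in[J]$.*

**Lemma 11.** *There is a randomized polynomial-time algorithm that maps a covering instance $I$ to a collinear instance $I'$ of the same kind and an integer $M\ge1$ such that*
$$\tfrac14M\operatorname{opt}(I)\ \le\ \operatorname{opt}(I')\ \le\ 3M\operatorname{opt}(I).$$
*The upper bound always holds, and the lower bound holds with probability at least $1/2$. For every fixed $k$, both bounds can be achieved deterministically on $k$-bounded instances.*

*Proof.* Let $I$ have $\nu$ elements and $m$ constraints, and put $\tau=\operatorname{opt}(I)$. Identify the elements with distinct nonzero integers in $[-\nu,\nu]$, negative for left elements and positive for right elements. We will choose integers $B$ and $M\ge\nu B$.

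The elements of $I'$ are the points $(x,y)$, where $x$ is an element of $I$ and $-M<y\le2M$. To each $(a,b)\in[M]\times[B]$ we assign one constraint of $I$. We place a copy of it on the line $y=a+bx$ by replacing each element $x$ with $(x,a+bx)$.

If $X$ is a solution of $I$, the points with abscissa in $X$ form a solution of $I'$. Thus, the upper bound holds for every assignment. We now give two assignments that achieve the lower bound.

*Random assignment.* Set $B=6\nu m$ and $M=\nu B$. Assign a uniformly random constraint to each line, independently. Fix a set $F$ of at most $M\tau/2$ elements of $I'$. Lines of equal slope are disjoint, so at least $M/2$ lines of each slope contain fewer than $\tau$ points of $F$.

On such a line, the abscissas of the points of $F$ violate some constraint of $I$. Hence, $F$ violates the constraint placed on this line with probability at least $1/m$. Consequently,
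$$\Pr[F\text{ is a solution of }I']\le(1-1/m)^{BM/2}\le e^{-3\nu M}.$$
There are at most $2^{3\nu M}$ sets $F$, and $(2/e)^{3\nu M}<1/2$. A union bound finishes this case.

*Deterministic assignment.* Let $I$ be $k$-bounded. Put $\delta=2^{-k}/(24k)$ and take $J$ from Proposition 10. Set
$$b_j=1+jJ\quad(j\in[m]),\qquad B=Jb_m,\qquad M=k\nu B.$$
The numbers $sb_j$ with $s\in[J]$ and $j\in[m]$ are distinct, since the residue modulo $J$ determines $s$. Assign the $j$-th constraint to all lines with a slope $sb_j$, $s\in[J]$. Assign constraints to the remaining lines arbitrarily.

Let $F$ be a set of at most $M\tau/4$ elements of $I'$, and write $X_y=\{x:(x,y)\in F\}$. At least $M/2$ values $y\in[M]$ satisfy $|X_y|<\tau/2$. Each such $X_y$ violates at least $\tau/4$ constraints, since a violated constraint can be repaired with two elements. Moreover, $\tau\ge m/k$, because a solution meets every scope.

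Thus, some constraint, say the $j$-th, is violated by $X_y$ for at least $M/(8k)$ values $y\in[M]$. Among these values, there is a set $A$ of size at least $3\delta M$ on which $X_y$ always has the same intersection $Y$ with the scope of this constraint.

List the scope as $x_1,\dots,x_k$, with repetitions if necessary. For integers $-M<z\le2M$, define
$$\varphi_z(u)=z+b_j\sum_{i=1}^k u_ix_i\qquad(u\in[J]^k).$$
The second term has absolute value at most $M$. So, for each $u$, exactly $|A|$ of the $3M$ values of $z$ satisfy $\varphi_z(u)\in A$. For some $z$, therefore, $|\varphi_z^{-1}(A)|\ge\delta J^k$. Proposition 10 gives $u$ and $s\in[J]$ such that
$$a:=\varphi_z(u)\in A\qquad\text{and}\qquad a+sb_jx_i\in A\quad\text{for all }i\in[k].$$
Hence, $(x_i,a+sb_jx_i)\in F$ if and only if $x_i\in Y$. Since $Y$ violates the $j$-th constraint, $F$ violates its copy on the line $y=a+sb_jx$. ∎

#### 3.1.2 The Graph of a Wiring Diagram

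A *wiring diagram* on $N$ *wires* is a sequence $\pi_0,\dots,\pi_T$ of linear orders of the wires, read from bottom to top, with two properties:

- each *step* from $\pi_{t-1}$ to $\pi_t$ reverses one block of consecutive wires, and
- any two wires change their relative order at most once.

The *graph $W$ of the diagram* has vertices $(t,h)$ with *time* $0\le t\le T$ and *height* $0\le h\le N$. The *cut* $C(t,h)$ is the set of the $h$ lowest wires in $\pi_t$. We include all vertical edges $(t,h-1)(t,h)$. We include the horizontal edge $(t-1,h)(t,h)$ exactly when its ends have the same cut. Thus, $W$ is a subgraph of a rectangular grid, and it contains the entire bottom and top rows.

**Lemma 12.** *For vertices $v=(t,h)$ and $v'=(t',h')$ of $W$,*
$$d_W(v,v')=|t-t'|+|C(v)\,\triangle\,C(v')|.$$
*Consequently, a sequence of vertices lies in this order on a shortest path of $W$ if and only if their times are monotone and, for every wire, membership in their cuts changes at most once.*

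*Proof.* Moving $v$ along an edge changes the right-hand side by one, so it is a lower bound on the distance. For the upper bound, assume $t\le t'$ and $v\ne v'$. It suffices to find a neighbor of $v$ for which the right-hand side is smaller.

If $t=t'$, move vertically towards $v'$. If $t<t'$ and the edge to $(t+1,h)$ exists, use it. Otherwise, the wires $\alpha$ and $\beta$ in positions $h$ and $h+1$ of $\pi_t$ both belong to the block reversed in the next step. They never change order again, so $\beta$ is below $\alpha$ in $\pi_{t'}$. Therefore, $\alpha\notin C(v')$ or $\beta\in C(v')$. In the first case, move down, which removes $\alpha$ from the cut. In the second case, move up, which adds $\beta$.

The last statement is the equality case of the triangle inequality for this formula. ∎

#### 3.1.3 Bundles and Lanes

Consider a collinear instance. Each constraint $\lambda$ receives a *bundle* of wires $\lambda_1,\dots,\lambda_{2r}$, where $r$ depends on $\lambda$. Its *$i$-th lane* is $\{\lambda_{2i-1},\lambda_{2i}\}$. Elements *mark* lanes as follows.

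- In a hitting instance, $r=2$. Every element of the scope marks the first lane. The second lane is unmarked and serves only to keep degrees small.
- In a pair instance, $r$ is the number of pairs of $\lambda$. The two elements of the $i$-th pair mark the $i$-th lane.

In both cases, an element marks at most one lane of each bundle. Given a diagram on these wires, a vertex of its graph *splits* a lane if its cut contains exactly one of the two wires.

**Lemma 13.** *One can construct in polynomial time a wiring diagram on these wires with the following properties.*

- **(D1)** *For each $\lambda$, one step, called the twist of $\lambda$, reverses exactly the bundle of $\lambda$. All bundles are consecutive in $\pi_0$, and immediately before and after every twist. In $\pi_0$, the wires of each bundle appear in increasing order of their indices.*
- **(D2)** *Let $\omega$ be a wire outside the bundle of $\lambda$. The steps in which $\omega$ changes order with a wire of this bundle either all precede the twist of $\lambda$ or all follow it.*
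- **(D3)** *For each element $p$, some vertex $v_p$ splits all lanes marked by $p$.*
- **(D4)** *If a vertex $v$ splits more than two lanes, then some element $p$ marks all lanes split by $v$.*

*In (D3) and (D4), the vertex comes before all twists if $p$ is left, and after all twists if $p$ is right.*

*Proof.* Sweep a vertical line across the plane from left to right. The *events* are the elements and the intersection points of the constraint lines. Events with the same abscissa involve disjoint sets of lines and are handled in any order.

Between event abscissas, we keep every bundle consecutive and order the bundles as their lines meet the sweep line. Initially, each bundle is in increasing order. At an abscissa in $(0,1)$ with no event, we perform all twists, one after another.

Consider an event $p$. The bundles whose lines contain $p$ form a consecutive block. Let $\sigma$ be the current order of this block. We must reach the order $\sigma'$ in which these bundles appear in reverse, each with its internal order unchanged.

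Let $\alpha_1\beta_1,\dots,\alpha_s\beta_s$ be the lanes marked by $p$, written as they appear in $\sigma$. Possibly $s=0$. Call any other lane of the block *high* if it lies above a lane of its own bundle marked by $p$, and *low* otherwise. Let $P$ and $Q$ list the low and the high lanes, respectively, in the order $\sigma$. We pass through five orders:
$$
\begin{aligned}
\sigma\ &\to\ P\ \alpha_1\beta_1\cdots\alpha_s\beta_s\ Q\\
&\to\ P\ \alpha_1\cdots\alpha_s\,\beta_1\cdots\beta_s\ Q\\
&\to\ P\ \alpha_s\beta_s\cdots\alpha_1\beta_1\ Q\ \to\ \sigma'.
\end{aligned}
$$

Two wires of the same bundle have the same relative order in all five. Two wires of different bundles have opposite orders in $\sigma$ and $\sigma'$. If both belong to lanes marked by $p$, their order can change only at the two middle arrows. Otherwise, it can change only at the two outer arrows. In either case, it changes exactly once.

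We realize the two middle arrows by bubble sort on wires. We realize the two outer arrows by bubble sort on lanes, where exchanging two adjacent lanes takes four transpositions of adjacent wires. Bubble sort exchanges only inverted pairs, and each of them once. Hence, wires of one bundle change order only at its twist. Wires of different bundles change order at most once, at the event where their lines meet. We have obtained a wiring diagram satisfying (D1) and (D2), with at most $\binom N2$ steps.

For (D3), take the vertex whose cut ends with $\alpha_s$ in the third order, or any vertex of that order if $s=0$.

For (D4), consider first an order occurring during the two middle arrows. A cut ending strictly inside the block of the $\alpha_i$ and $\beta_i$ splits only lanes marked by $p$, and any other cut splits at most one lane. In every other order, each lane is consecutive, except possibly for two lanes that together occupy four consecutive positions. So a cut splits at most two lanes.

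Finally, left elements are processed before the twists and right elements after them. ∎

Both reductions extend the graph $W$ of this diagram by some *new vertices* for each constraint. To recover a solution of the covering instance, we assign to each vertex $v$ a set $X(v)$ of at most four elements.

- If $v$ is a new vertex of $\lambda$, then $X(v)$ is a set of at most two elements satisfying $\lambda$.
- If $v\in V(W)$ splits at most two lanes, then $X(v)$ satisfies the constraints of these lanes.
- If $v\in V(W)$ splits more than two lanes, then $X(v)=\{p\}$, with $p$ as in (D4).

For a vertex set $S$, let $X(S)=\bigcup_{v\in S}X(v)$. Then $|X(S)|\le4|S|$.

### 3.2 Reduction

Let $I'$ be a collinear hitting instance, and let $W$ be the graph of the diagram from Lemma 13. We obtain $G$ from $W$ as follows.

- For each constraint $\lambda$, let $y_\lambda=(0,h_\lambda)$ be the unique vertex of time $0$ that splits the first lane of $\lambda$.
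- Add a new vertex $y'_\lambda$ adjacent to $(0,h_\lambda-1)$ and $(0,h_\lambda+1)$.

The new vertices can be drawn to the left of $W$, so $G$ is planar. Since $h_\lambda\equiv1\pmod4$, each vertex of time $0$ gains at most one neighbor. Thus, $G$ has maximum degree at most four.

In the terminology of [16], the pairs $y_\lambda,y'_\lambda$ are the critical pairs. Two corners of $W$ will resolve all other pairs.

### 3.3 Correctness of the Reduction

**Lemma 14.** *The subgraph $W$ is isometric in $G$. Moreover, let $v\in V(W)$ and $D=d(v,y_\lambda)$.*

1. *If $v$ does not split the first lane of $\lambda$, then $d(v,y'_\lambda)=D$.*
2. *If $v$ splits this lane and comes before the twist of $\lambda$, then both neighbors of $y'_\lambda$ are at distance $D+1$ from $v$.*

*Proof.* In a path between vertices of $W$, each $y'_\lambda$ can be replaced by $y_\lambda$. So $W$ is isometric.

The neighbors of $y'_\lambda$ have cuts $C(y_\lambda)\setminus\{\lambda_1\}$ and $C(y_\lambda)\cup\{\lambda_2\}$. By Lemma 12, both are at distance $D\pm1$ from $v$. The first is at distance $D-1$ exactly when $\lambda_1\notin C(v)$, and the second exactly when $\lambda_2\in C(v)$. In case 1, one of these conditions holds. In case 2, neither holds. ∎

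**Lemma 15.** *For every $L\ge1$, we have $\operatorname{md}(G^{(L)})\le\operatorname{opt}(I')+2$.*

*Proof.* Let $X$ be a solution of $I'$. We show that
$$S=\{(0,0),(0,N)\}\cup\{v_p:p\in X\}$$
is a resolving set of $G^{(L)}$.

Give $y'_\lambda$ the same coordinates as $y_\lambda$. By Lemmas 12 and 14, a vertex of $G$ with coordinates $(t,h)$ has distances $t+h$ and $t+N-h$ from $(0,0)$ and $(0,N)$. Both quantities change by exactly one along every edge. Extend the coordinates linearly along the subdivided edges. Then the two distances in $G^{(L)}$ are $L(t+h)$ and $L(t+N-h)$ for every vertex, and they determine its coordinates.

It remains to consider distinct vertices $z,z'$ with equal coordinates. For some $\lambda$, they are interior vertices of the two subdivided paths from $(0,h_\lambda-1)$ to $(0,h_\lambda+1)$. Say that $z$ is on the path through $y_\lambda$, and $z'$ is on the path through $y'_\lambda$.

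Choose $p\in X$ in the scope of $\lambda$, and put $D=d_G(v_p,y_\lambda)$. By (D3), case 2 of Lemma 14 applies to $v_p$. Every path from $v_p$ to $z'$ passes through one of $(0,h_\lambda\pm1)$. Hence, in $G^{(L)}$,
$$d(v_p,z)<L(D+1)<d(v_p,z'),$$
so $v_p$ resolves $z,z'$. ∎

**Lemma 16.** *We have $\operatorname{opt}(I')\le4\operatorname{md}(G)$.*

*Proof.* Let $S$ be a resolving set of $G$, and let $\lambda$ be a constraint. We show that $X(S)$ satisfies $\lambda$. Take $v\in S$ resolving $y_\lambda,y'_\lambda$.

We cannot have $v=y'_\mu$ with $\mu\ne\lambda$. Indeed, the neighbors of $y'_\mu$ split no lane, so by Lemma 14 each of them is equidistant from $y_\lambda$ and $y'_\lambda$. The same then holds for $y'_\mu$.

If $v=y'_\lambda$, then $X(v)$ satisfies $\lambda$. Otherwise, $v\in V(W)$, and $v$ splits the first lane of $\lambda$ by Lemma 14. Either $X(v)$ satisfies $\lambda$ by definition, or it consists of an element marking this lane. Such an element lies in the scope of $\lambda$ and thus satisfies it. ∎

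*Proof of Theorem 8.* Obtain $I'$ and $M$ from Lemma 11, construct $G$ as above, and output the grid graph $G^{(L)}$ from Lemma 3. By Observation 4 and Lemmas 15 and 16,
$$\tfrac18\operatorname{opt}(I')\le\operatorname{md}(G^{(L)})\le\operatorname{opt}(I')+2.$$
The claimed bounds now follow from Lemma 11, since $M\operatorname{opt}(I)\ge1$. ∎

## 4 Geodetic Set: Lower Bounds on Grid Graphs

A shortest path has two ends, which allows Geodetic Set to express pair instances.

**Theorem 17.** *There is a randomized polynomial-time algorithm that maps a pair instance $I$ to a grid graph $G$ and an integer $M\ge1$ such that*
$$\tfrac1{32}M\operatorname{opt}(I)\ \le\ \operatorname{gs}(G)\ \le\ 5M\operatorname{opt}(I).$$
*The upper bound always holds, and the lower bound holds with probability at least $1/2$. For every fixed $k$, a deterministic polynomial-time algorithm achieves both bounds on $k$-bounded instances.*

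**Corollary 18.** *The statements of Theorem 2 about Geodetic Set hold.*

*Proof.* Use the pair instances of Lemma 7 and the test from Corollary 9. A $\rho$-approximation then decides satisfiability of $\psi$ whenever $2^{\gamma R/2}>160\rho$, with one-sided error if the reduction is randomized. For constant $\rho$, take a sufficiently large constant $R$ and the deterministic reduction.

For $\rho=2^{(\log n)^{1-\varepsilon}}$, take $R=\lceil(\log|\psi|)^{1/\varepsilon}\rceil$. The running time and $n$ are bounded by $|\psi|^{O(R)}$, which is quasi-polynomial. Furthermore, $\log n=O(R^{1+\varepsilon})$, so $\log\rho=O(R^{1-\varepsilon^2})=o(R)$. The required inequality therefore holds for all sufficiently large formulas. ∎

### 4.1 Reduction

Let $I'$ be a collinear pair instance, and let $W$ be the graph of the diagram from Lemma 13. Consider a constraint $\lambda$ with $r$ lanes. Suppose that its twist leads from time $t-1$ to time $t$ and reverses positions $g+1,\dots,g+2r$. Then $W$ has a rectangular face between these two times, extending from height $g$ to height $g+2r$.

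The *left ports* and *right ports* of $\lambda$ are the following vertices of this face:
$$x_i=(t-1,\ g+2i-1),\qquad x'_i=(t,\ g+2r-2i+1),\qquad i\in[r].$$
The cuts of all these ports agree outside the bundle of $\lambda$. Inside the bundle, $C(x_i)$ consists of $\lambda_1,\dots,\lambda_{2i-1}$, and $C(x'_i)$ consists of $\lambda_{2i},\dots,\lambda_{2r}$. By (D1), both $x_i$ and $x'_i$ split the $i$-th lane of $\lambda$ and no other lane. Lemma 12 gives
$$d_W(x_i,x'_j)=2r+1-2|i-j|.\tag{1}$$

We obtain $G$ by inserting the following gadget into this face, for every $\lambda$.

- **Funnels.** Attach one funnel to the left ports and one to the right ports. A funnel has vertices $z_{i,j}$ for $1\le i\le j\le r$. The vertices $z_{1,1},\dots,z_{r,r}$ are the ports of its side, listed from bottom to top, and the other vertices are new. Its edges are:
  - $z_{i,j}z_{i,j+1}$ for $i\le j<r$;
  - $z_{i,j}z_{i+1,j}$ for $i+1<j$;
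  - $z_{r-1,r}z_{r,r}$, if $r\ge2$.
- **Bridge.** Call $z_{1,r}$ the *apex* of a funnel. Join the two apexes by a path of length three with two new interior vertices. Let $q_\lambda$ be one of these two vertices.

A funnel is a subgraph of a triangular piece of the square grid, with its ports along the hypotenuse. So $G$ is planar. Each port has degree at most three in $W$ and gains one edge, and hence $G$ has maximum degree at most four.

Every port is at distance exactly $r-1$ from the apex within its funnel. Indeed, each edge changes $j-i$ by one, and there is a path of this length from $z_{i,i}$ through $z_{i,r}$ to $z_{1,r}$.

Define the *level* of a vertex of $W$ as its time plus its height. Define the level of $z_{i,j}$ as the level of $z_{1,1}$ plus $i+j-2$. The two definitions agree on ports, and every edge outside the bridges joins consecutive levels.

### 4.2 Correctness of the Reduction

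**Lemma 19.** *The subgraph $W$ is isometric in $G$. For each constraint $\lambda$, the following hold.*

1. *For every $i$, some shortest path from $x_i$ to $x'_i$ contains the bridge of $\lambda$.*
2. *Every shortest path that joins two vertices of $W$ and contains $q_\lambda$ passes through both $x_i$ and $x'_i$ for some $i$.*

*Proof.* Consider a path of gadget edges whose ends lie in $W$ and whose interior vertices do not.

If the path avoids the bridge, it stays in one funnel. Its length is then at least the difference between the levels of its ends, which is their distance in $W$.

If the path uses the bridge, it joins some $x_i$ to some $x'_j$ and has length at least $2(r-1)+3=2r+1$. By (1), this is at least $d_W(x_i,x'_j)$, and equality requires $i=j$.

This proves that $W$ is isometric, as well as item 2. For item 1, the gadget contains a path of length exactly $2r+1$ from $x_i$ to $x'_i$. ∎

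**Lemma 20.** *For every $L\ge1$, we have $\operatorname{gs}(G^{(L)})\le\operatorname{opt}(I')+2$.*

*Proof.* Let $X$ be a solution of $I'$, and put
$$S=\{(0,0),(T,N)\}\cup\{v_p:p\in X\}.$$
We show that every *edge* of $G$ lies on a shortest path with both ends in $S$. This makes $S$ geodetic in $G^{(L)}$.

*Edges outside the bridges.* Call a path *rising* if it avoids the bridges and its level increases at every edge. Every vertex of $W$ lies on a rising path from $(0,0)$ to $(T,N)$: follow the bottom row, then the column of the vertex, and then the top row. Every funnel vertex $z_{i,j}$ with $i<j$ lies on a rising path between two ports, namely the one through
$$z_{1,1},\quad z_{1,j},\quad z_{i,j},\quad z_{i,r},\quad z_{r,r}.$$
So it too lies on a rising path from $(0,0)$ to $(T,N)$. An edge outside the bridges joins consecutive levels, and therefore extends to such a path in both directions. These paths have length $T+N$, so they are shortest by Lemmas 12 and 19.

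*Bridges.* Let $\lambda$ be a constraint. The set $X$ contains one of its pairs, say the $i$-th pair $\{p,p'\}$, with $p$ left and $p'$ right. By Lemma 19, it suffices to show that
$$v_p,\quad x_i,\quad x'_i,\quad v_{p'}$$
lie in this order on a shortest path of $W$. We check the criterion of Lemma 12.

The times are monotone, since $v_p$ comes before all twists and $v_{p'}$ after them. Both vertices split the $i$-th lane, and the internal order of the bundle changes only at its twist. Thus, on the bundle of $\lambda$, the cut $C(v_p)$ agrees with $C(x_i)$, and $C(v_{p'})$ agrees with $C(x'_i)$. Each wire of the bundle therefore changes membership once.

Now let $\omega$ be a wire outside the bundle. Its membership is the same at $x_i$ and $x'_i$. By (D2) and symmetry, we may assume that $\omega$ changes order with no wire of the bundle before the twist. At the twist, $\omega$ is below the whole bundle or above the whole bundle, so it is on the same side at the time of $v_p$. Each of $C(v_p)$ and $C(x_i)$ contains some but not all wires of the bundle. Hence, both contain $\omega$ if it is below the bundle, and neither does if it is above. So the membership of $\omega$ changes at most once. ∎

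**Lemma 21.** *We have $\operatorname{opt}(I')\le4\operatorname{gs}(G)$.*

*Proof.* Let $S$ be a geodetic set of $G$, and let $\lambda$ be a constraint. We show that $X(S)$ satisfies $\lambda$. This is immediate if $S$ contains a new vertex of $\lambda$, so assume that it does not.

Take a shortest path through $q_\lambda$ with both ends in $S$. It meets $W$ on both sides of $q_\lambda$. Let $v$ and $v'$ be its first and last vertices in $W$. By Lemma 19, after reversing the path if necessary, it visits $v,x_i,x'_i,v'$ in this order for some $i$.

The wires $\lambda_{2i-1}$ and $\lambda_{2i}$ change membership between $x_i$ and $x'_i$. By Lemma 12, they change membership nowhere else in this sequence. Thus, $C(v)$ contains $\lambda_{2i-1}$ but not $\lambda_{2i}$, and the opposite holds for $C(v')$. Both vertices therefore split the $i$-th lane, with $v$ before the twist of $\lambda$ and $v'$ after it.

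If $v$ were not an end of the path, it would be a port of another constraint. Such a port splits no lane of $\lambda$. Hence $v\in S$, and likewise $v'\in S$.

If one of $v,v'$ splits at most two lanes, then $X(S)$ satisfies $\lambda$ by definition. Otherwise, $X(v)=\{p\}$ and $X(v')=\{p'\}$, where both elements mark the $i$-th lane. By the last statement of Lemma 13, $p$ is left and $p'$ is right. So $\{p,p'\}$ is the $i$-th pair of $\lambda$. ∎

*Proof of Theorem 17.* Obtain $I'$ and $M$ from Lemma 11, construct $G$ as above, and output the grid graph $G^{(L)}$ from Lemma 3. Observation 4 and Lemmas 20 and 21 give
$$\tfrac18\operatorname{opt}(I')\le\operatorname{gs}(G^{(L)})\le\operatorname{opt}(I')+2,$$
and Lemma 11 yields the claimed bounds. ∎

Corollaries 9 and 18 together prove Theorem 2.

## 5 Algorithms for Bounded Treewidth

We prove Theorem 1 by reducing both problems to hitting connected vertex sets. For that task we use a classical greedy argument (see [30]).

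**Lemma 22.** *Let $\mathcal F$ be a family of nonempty connected vertex sets of $G$. Suppose that one can test in polynomial time whether a given vertex set contains a member of $\mathcal F$. Given a tree decomposition of width $w$, one can find in polynomial time a set $S$ that meets every member of $\mathcal F$, such that $\mathcal F$ has at least $|S|/(w+1)$ pairwise disjoint members.*

*Proof.* Root the decomposition, and let $V_x$ be the union of the bags in the subtree of a node $x$. Start with $S=\emptyset$ and $U=V(G)$. While $U$ contains a member of $\mathcal F$, choose a deepest node $x$ such that $U\cap V_x$ contains one. Add the bag of $x$ to $S$, and remove $V_x$ from $U$. The members witnessing different rounds are disjoint, and each round adds at most $w+1$ vertices to $S$.

We claim that every member avoiding $S$ remains contained in $U$. Consider a member that is contained in $U$ at the start of a round and avoids the bag of $x$. Being connected, it is either disjoint from $V_x$ or contained in $V_y$ for a child $y$ of $x$. The choice of $x$ excludes the second case, which proves the claim. At termination, $S$ therefore meets every member. ∎

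### 5.1 Algorithm for Metric Dimension

For distinct vertices $a,b$, let $Z_{ab}=\{v:d(v,a)<d(v,b)\}$. This set is connected, since it contains every shortest path from one of its vertices to $a$. The vertices resolving $a,b$ form $Z_{ab}\cup Z_{ba}$.

By linear programming, find nonnegative vertex weights of minimum total such that every set $Z_{ab}\cup Z_{ba}$ has weight at least one. The total weight is at most $\operatorname{md}(G)$. For each pair $a,b$, put into $\mathcal F$ one of $Z_{ab},Z_{ba}$ that has weight at least $1/2$. Then $\mathcal F$ has at most $2\operatorname{md}(G)$ pairwise disjoint members. Lemma 22 returns a resolving set of size at most $2(w+1)\operatorname{md}(G)$.

### 5.2 Algorithm for Geodetic Set

Let $\mathcal F$ consist of the nonempty connected sets $Z$ for which $V(G)\setminus Z$ is not geodetic. Supersets of geodetic sets are geodetic, so every geodetic set meets every member of $\mathcal F$. For the same reason, a vertex set contains a member of $\mathcal F$ if and only if one of its components is a member. This can be tested in polynomial time.

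Conversely, suppose that $S$ meets every member of $\mathcal F$. Let $u$ belong to a component $Z$ of $G-S$. Since $Z\notin\mathcal F$, some shortest path through $u$ has both ends outside $Z$. Follow it from $u$ in both directions until it first leaves $Z$. This gives a shortest path through $u$ with both ends in $S$, so $S$ is geodetic.

Lemma 22 therefore returns a geodetic set of size at most $(w+1)\operatorname{gs}(G)$. This completes the proof of Theorem 1. ∎

## 6 Conclusion

Bounded treewidth gives constant approximation ratios for both problems, but planarity does not, even for grid graphs. Under randomized reductions, planar Metric Dimension is as hard to approximate as Set Cover up to a constant factor, and planar Geodetic Set inherits the hardness of Label Cover.

Several questions remain. Randomness enters only in Lemma 11, so a deterministic version of that lemma for unbounded instances would give the logarithmic lower bound under $\mathsf P\ne\mathsf{NP}$. For Geodetic Set, there is still a gap between our lower bound and the $O(n^{1/3}\log n)$ upper bound. We do not know whether the linear dependence on treewidth in Theorem 1 is necessary. Finally, our grid graphs have holes, and it would be interesting to determine the approximability of Metric Dimension on solid grids.
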